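\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\sT}{\mathsf T}
\newcommand{\Cp}{\operatorname{Cap}}\newcommand{\eps}{\epsilon}

\begin{document}
\title{The Sharp Combinatorial-Probabilistic Trade-Off for\\ Community Property Tests in Stochastic Block Models}
\author{Claude}
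\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen and Lu introduced tests of symmetric community properties in the stochastic block model. Their test is valid when a combinatorial distance times a R\'enyi divergence exceeds $n^\eps$, while their lower bound is of order $\log n$. We determine the threshold with its sharp constant. To every symmetric property we attach a capacity. On one side of the critical capacity, a test that does not know the connection probabilities has vanishing errors. On the other side, under a mild condition on the tested node set, every test is asymptotically powerless. No scattering condition is needed, and the degrees may diverge arbitrarily slowly. The order of the threshold is the logarithm of an overlap number of the alternatives. When the alternatives move few nodes, the threshold is reached exactly when a Kullback--Leibler divergence equals this logarithm. Testing can then succeed with a quarter of the signal needed to label the tested nodes, which also corrects the earlier lower bound.
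\end{abstract}
\noindent{\bf Keyword:} Combinatorial inference; stochastic block models; community properties; sharp threshold; reverse hypercontractivity.

\section{Introduction}
The stochastic block model (SBM) \cite{HLL} describes a network whose nodes fall into communities. Its $n$ nodes carry labels $z(1),\dots,z(n)\in[K]$. Pairs of nodes are joined independently, with probability $p$ if their labels agree and $q<p$ otherwise. The limits of estimating $z$ are well understood \cite{ABH,ZZ,GMZZ}. Often the question is narrower: one singles out some nodes and asks how they are grouped. Shen and Lu \cite{SL} cast such questions as hypothesis tests. The first two examples below are theirs, and the third extends a problem of \cite{GVNS}.

\begin{example}[Same community]\label{ex:same}
The null says that nodes $1,\dots,m$ share a community. The alternative says that they do not.
\end{example}
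\begin{example}[Two groups]\label{ex:group}
Each of two given node sets is known to lie inside one community. The null says that these communities coincide, and the alternative says that they differ.
\end{example}
\begin{example}[Departure from a pattern]\label{ex:sparse}
The null prescribes the partition of $m$ given nodes. Under the alternative, at least $s$ of them must be relabelled to obtain that partition.
\end{example}

For a test of $\mathrm H_0:z\in\cC_0$ against $\mathrm H_1:z\in\cC_1$, the minimax risk is
\[
r(\cC_0,\cC_1)=\inf_\phi\Big\{\sup_{z\in\cC_0}\PP_z(\phi=1)+\sup_{z\in\cC_1}\PP_z(\phi=0)\Big\}.
\]
The main theorem of \cite{SL} gives an honest and powerful test when $d(\cC_0,\cC_1)I(p,q)\gtrsim n^\eps$. Here $d$ counts misaligned node pairs and $I(p,q)=-2\log(\sqrt{pq}+\sqrt{(1-p)(1-q)})$. That theorem assumes polynomially large degrees and a scattering condition on $\cC_1$. The lower bound in \cite{SL} is of order $\log n$, and the gap is left open. If $nI\ge C\log n$, one can simply recover $z$. The real question is where the threshold lies below exact recovery.

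We answer this question. The relevant probabilistic distance is
\[
D=\frac nK(p-q)\log\frac{p(1-q)}{q(1-p)},
\]
the Kullback--Leibler divergence produced by moving one node. The relevant combinatorial object is the family $\cF$ of node sets that the alternatives move. Let $\kappa$ be the largest $\theta$ such that some prior on $\cF$ has $\EE\theta^{|S\cap S'|}\le2$ for two independent draws $S,S'$. In its simplest form our result is
\[
\text{Trade-Off:}\quad r\to0\ \text{ if } D\ge(1+\eps)\log\kappa,\qquad r\to1\ \text{ if } D_2\le(1-\eps)\log\kappa,
\]
where $D_2\asymp D$ is the R\'enyi divergence of order two. Both ends of this window occur. Theorems \ref{thm:up} and \ref{thm:low} locate the threshold inside it, up to a factor $1+o(1)$, for every $\cF$.

{\bf $\bullet$ Methodology.} We screen the tested nodes and calibrate the suspicious ones against the others. We then evaluate a polynomial in their scores after adding noise. The test has vanishing size whenever $D\to\infty$, and it does not use $p$ or $q$. For the three examples a polynomial-time part of it suffices.

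{\bf $\bullet$ Theory.} The lower bound is a second moment computation, truncated according to the scores of the moved nodes. The main step is the converse: whenever all such computations fail, a consistent test exists. Duality turns the failure into a polynomial with a large mean under the alternative. Interpolation and reverse hypercontractivity then make its noisy version large with high probability, without any variance bound under the alternative.

\subsection{Related Papers}
The closest work is \cite{SL}, and we refer throughout to its arXiv version. Fan et al.\ \cite{FFHL} test whether two nodes have the same membership. Gangrade et al.\ \cite{GVNS} treat Example \ref{ex:sparse} with $K=2$ and $m=n$. For $s\le n^{1/2-c}$ they find a threshold of order $\log n$, without the constant. Mukherjee and Sen \cite{MS} find sharp constants for detecting degree corrections, by clustering and then applying higher criticism. Kotekal \cite{Kot} studies a sparse mixture problem arising from two block models. Our first steps follow the cluster-then-refine scheme of \cite{GMZZ,MS}.

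Lower bounds through the moment generating function of $|S\cap S'|$ are due to Addario-Berry et al.\ \cite{ABDL}, and matching tests have been found for particular classes \cite{ABDL,CPR}. Truncated second moments and the sparse detection boundary go back to Ingster \cite{Ing}; see also \cite{DJ}. Huang and Yang \cite{HY} show that conditioning on some event of the whole data always makes the second moment sharp. Our truncation involves only the moved nodes, which is why it gives an explicit kernel. Our capacity is modelled on that of Lyons \cite{Lyo}, and $\kappa$ is a quadratic analogue of the spread in \cite{FKNP}. Reverse hypercontractivity \cite{MOS} was used to amplify small probabilities in \cite{LHV}.

\subsection{Organization of the Paper}
Section \ref{sec:prop} defines the capacity and the test. Section \ref{sec:valid} states the guarantees of the test. Section \ref{sec:low} gives the lower bound, the examples and the limits of our results. Proofs are in the appendices.

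\subsection*{Notations}
We write $[n]=\{1,\dots,n\}$ and $N=n/K$. Statements concern sequences of problems indexed by $n$, and inequalities are asserted for large $n$. The constants $c,C$ depend only on quantities declared fixed. The total mass of a measure $\nu$ is $|\nu|$. For $X\ge0$ and $a\ne0$ we put $\|X\|_a=(\EE X^a)^{1/a}$, also when $a<1$.

\section{Community Properties of the Stochastic Block Model}\label{sec:prop}
\subsection{Symmetric Community Properties}
Let $\cK^n$ be the set of assignments with $N$ nodes in each community. Write $z_\cN\simeq z'_\cN$ if $z$ and $z'$ agree on $\cN$ after a permutation of the labels. We work with the class of problems in the main theorem of \cite{SL}.

\begin{assumption}[Symmetric test]\label{as:sym}
There are $\cN\subseteq[n]$ and $\tilde z\in\cK^n$ with $\cC_0=\{z\in\cK^n:z_\cN\simeq\tilde z_\cN\}$. The set $\cC_1\subseteq\cK^n\setminus\cC_0$ is nonempty, and it contains every $z'\in\cK^n$ with $z'_\cN\simeq z_\cN$ for some $z\in\cC_1$.
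\end{assumption}
\begin{assumption}[Regime]\label{as:reg}
$K\ge2$ and $C_0$ are fixed, $0<q<p\le\min\{C_0q,\,1-1/C_0\}$, and $D\ge\underline D$ for a given sequence $\underline D\to\infty$.
\end{assumption}
Both assumptions are in force from now on. Put $m=|\cN|$, and define the family of \emph{moved sets}
\[
\cF=\big\{\{i\in\cN:z(i)\ne\tilde z(i)\}:z\in\cC_1\big\}.
\]

\subsection{Probabilistic Distance}
Let $B\sim\mathrm{Bin}(N,q)$ and $B'\sim\mathrm{Bin}(N,p)$ be independent, with joint law $P$. They model the edges from a node to another community and to its own. If the node has moved to that other community, the law is $Q$, in which $p$ and $q$ are exchanged. With $g=\log\frac{p(1-q)}{q(1-p)}$, the log-likelihood ratio is $\ell=g(B-B')$. Put
\[
\psi(\lambda)=\log\EE_Pe^{\lambda\ell}=N\log\{(1-q+qe^{\lambda g})(1-p+pe^{-\lambda g})\},\qquad D_\lambda=\frac{\psi(\lambda)}{\lambda-1}.
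\]
Then $\psi(0)=\psi(1)=0$, $\psi'(1)=D$ and $\psi(1/2)=-NI$. Define $E(\lambda)=(\lambda-1)\psi'(\lambda)-\psi(\lambda)$ and
\[
h(u)=\inf_{1<\lambda\le2}\Big\{D_\lambda+\frac{\lambda u}{\lambda-1}\Big\},\qquad J=\lfloor E(2)\rfloor,\qquad H(j)=h(j\wedge J).
\]
Informally, for $j\le J$, a score with tail probability $e^{-j}$ under $Q$ has tail probability about $e^{-H(j)}$ under $P$.

\begin{lemma}\label{lem:h}
\begin{enumerate}[label=(\arabic*),nosep]
\item $\psi(\lambda)=\psi(1-\lambda)$, and $\psi''\asymp D\asymp nI\asymp n(p-q)^2/p$ on $[-4,4]$. Also $J\asymp D_2\asymp D$ and $D\le H\le CD$.
\item $h(0)=D$. The function $h(u)-2u$ is nondecreasing, and it equals $D_2$ for $u\ge E(2)$. For $1\le\lambda\le2$, $h(E(\lambda))=\lambda\psi'(\lambda)-\psi(\lambda)$.
\item $h(u+x)\le h(u)+C(\sqrt{xD}+x)$ for $u,x\ge0$.
\item If $p/q\to1$, then $D\sim4NI$ and $D_2\sim2D$. Up to $o(D)$, $h(u)$ equals $(\sqrt D+\sqrt u)^2$ for $u\le D$ and $2D+2u$ for $u\ge D$.
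\end{enumerate}
\end{lemma}

\subsection{Capacity of a Community Property}
A \emph{marked set} is a pair $\omega=(S,u)$, where $S$ is a node set and $u\in\{0,1,\dots\}^S$. For a prior $\mu$ on $\cF$, let $M_\mu$ be the law of $\omega$ when $S\sim\mu$ and the marks are independent with $\PP(u_i\ge j)=e^{-j}$. A mark records how conspicuous a moved node happens to be. For $|\tau|\le1$ put
\[
\Gamma_\tau(\omega,\omega')=\prod_{i\in S\cap S'}e^{H(u_i\wedge u'_i)+\tau D},\qquad \cE_\tau(\nu)=\iint\Gamma_\tau\,d\nu\,d\nu .
\]
\begin{definition}[Capacity and critical index]
Let
\[
\Cp_\tau=\sup_\mu\ \sup_{0\le\nu\le M_\mu}\{2|\nu|-\cE_\tau(\nu)\},\qquad \tau^*=\sup\{\tau\in[-1,1]:\Cp_\tau\ge1/2\},
\]
with $\tau^*=-1$ if the last set is empty.
\end{definition}
Since $\Gamma_\tau\ge1$, the capacity lies in $[0,1]$, and it is nonincreasing in $\tau$. It does not change if all marks are capped at $J$. It involves no random graph, only the overlaps in $\cF$ and the function $H$. The value $1/2$ in the definition is immaterial, by the next lemma.

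\begin{lemma}[Zero-one law]\label{lem:01}
Fix $-1\le\tau-\eps<\tau\le1$. If $\liminf\Cp_\tau>0$, then $\Cp_{\tau-\eps}\to1$.
\end{lemma}

The sign of $\tau^*$ can usually be read off from the \emph{overlap number}
\[
\kappa=\kappa(\cF)=\max\Big\{\theta\ge1:\min_\mu\EE_{\mu\otimes\mu}\theta^{|S\cap S'|}\le2\Big\}.
\]
If all members of $\cF$ have at least $s$ nodes, then $\EE|S\cap S'|\ge s^2/m$ and $\PP(S=S')\ge1/|\cF|$. Hence
\begin{equation}\label{eq:kappa}
\kappa\le\min\{1+m/s^2,\ (2|\cF|)^{1/s}\}.
\end{equation}
If $\cF$ consists of $M$ disjoint sets of size $s$, then $s\log\kappa=\log(M+1)$. In that case $D>\log\kappa$ compares distance times divergence with a packing entropy, as proposed in \cite{SL}.

\begin{proposition}\label{prop:kappa}
Fix $\eps\in(0,1)$.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $\log\kappa\le(1-\eps)D$, then $\tau^*\le-\eps/2$.
\item If $\log\kappa\ge D_2+\eps D$, then $\tau^*\ge\eps/2$.
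\item Suppose the members of some $\cF'\subseteq\cF$ have size at most $\kappa(\cF')^{o(1)}$. If $\log\kappa(\cF')\ge(1+\eps)D$, then $\tau^*\ge\eps/2$.
\end{enumerate}
\end{proposition}

\subsection{A Noisy Polynomial Test}\label{sec:test}
Fix $\eps\in(0,1/10)$ and a constant $\xi>0$ that is small in terms of $\eps$, $K$ and $C_0$. Put $\rho=\underline D^{-1/2}$. For $0\le j\le J$, let $\lambda_j\in[1,2]$ solve $E(\lambda_j)=(j-\xi D)_+$, and set
\[
t_j=\psi'(\lambda_j)-\xi D,\qquad\beta_j=e^{-H(j)+\eps D},\qquad\theta_j=e^{H(j)-2\eps D}.
\]

\emph{The weights.} Cap all marks at $J$. For marked sets $\alpha=(T,j)$ and $\omega=(S,u)$ in $\cN$, write $\alpha\preceq\omega$ if $T\subseteq S$ and $j_i\le u_i$ on $T$. Put $\theta^\alpha=\prod_{i\in T}\theta_{j_i}$ and $F_w(\omega)=\sum_{\alpha\preceq\omega}w_\alpha$. Let $\cM$ consist of all laws obtained as follows: draw $\omega\sim M_\mu$ for some $\mu$, then delete nodes, each with conditional probability at most $3\rho$ given $\omega$. The deletions may be dependent. Choose $w\ge0$ to minimize
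\[
V(w)=\sum_\alpha w_\alpha^2/\theta^\alpha+2\max_{M\in\cM}\int(1-F_w)_+\,dM .
\]

\emph{The noise operator.} Given a product of Bernoulli laws and $\gamma\in[0,1]$, let $\sT_\gamma f(x)$ be the expectation of $f$ after each coordinate of $x$ is independently resampled with probability $1-\gamma$. For a polynomial $f$ of degree $k\ge1$, put
\[
\Phi_kf=\sum_{l=0}^k\sT_{l/(4k)}|f| .
\]

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Put each node independently in $V_1,V_2,V_3$ with probabilities $\rho,\rho,1-2\rho$. Cluster the subgraphs on $V_1$ and on $V_2$ by the spectral method of \cite{GMZZ}. Estimate $p$ and $q$ by the edge densities within and between the clusters of $V_1$, and plug the estimates into all quantities above. Run Steps 2--5 for each of the $K!$ namings of the clusters of $V_2$. Reject $\mathrm H_0$ if every run rejects.

\item Take $\lfloor\rho N/2\rfloor$ nodes from each cluster of $V_2$. Give each $i\notin V_2$ the label $\hat z(i)$ of the set to which it has most edges. Let $\cN_a=\{i\in\cN\setminus V_2:\tilde z(i)=a\}$ and $U_a=\{i\in\cN_a:\hat z(i)\neq a\}$. The run rejects if $|U_a|>D^{-4}|\cN_a|$ for some $a$. Otherwise choose reference sets $R_a\subseteq\cN_a\setminus U_a$ with $|R_a|=\lceil D^3\rceil|U_a|$. Put $U=\bigcup U_a$ and $R=\bigcup R_a$. Classes with $U_a=\emptyset$ are ignored below.

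\item Choose sets $C_b\subseteq\{i\in V_3\setminus(U\cup R):\hat z(i)=b\}$, $b\in[K]$, of the largest possible common size. For $i\in U_a\cup R_a$, let $B_{ib}$ count the edges from $i$ to $C_b$. The \emph{level} $Y_i$ is the largest $j$ with $\max_{b\ne a}g(B_{ib}-B_{ia})\ge t_j$, and it is $-1$ if there is none.

\item Let $G^U_{aj}$ and $G^R_{aj}$ be the fractions of $U_a$ and of $R_a$ with level at least $j$. The run rejects if $G^U_{aj}-G^R_{aj}>2D\sqrt{\beta_j/|U_a|}$ for some $a,j$.

\item Put $\hat b_{aj}=G^R_{aj}\wedge\beta_j$, and draw $\mathbf j$ uniformly from $\{0,\dots,J\}^U$. For $i\in U_a$ set $X_i=1$ if $Y_i\ge j_i$. Otherwise let $X_i$ be an independent Bernoulli variable with mean $(\beta_{j_i}-\hat b_{aj_i})/(1-\hat b_{aj_i})$. With $\sT_\gamma$ taken relative to $\bigotimes_i\mathrm{Ber}(\beta_{j_i})$, define
\[
f_{k,\mathbf j}(x)=\sum_{T\subseteq U,\,|T|=k}w_{(T,\mathbf j_T)}\prod_{i\in T}(x_i-\beta_{j_i}),\qquad
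\Psi=\sum_{k\ge1}\{500(J+1)\}^k\,\EE\big[\Phi_kf_{k,\mathbf j}(X)\,\big|\,Y\big].
\]
The expectation is over $\mathbf j$ and the extra Bernoulli variables. The run rejects if $\Psi>1/D$.
\end{enumerate}
If a step cannot be carried out, the test accepts. This has probability $o(1)$.

\section{Validity of Community Property Test}\label{sec:valid}
\begin{theorem}\label{thm:up}
Under Assumptions \ref{as:sym} and \ref{as:reg}, the test of Section \ref{sec:test} satisfies
\[
\sup_{z\in\cC_0}\PP_z(\text{reject }\mathrm H_0)\to0 .
\]
If moreover $\tau^*<-5\eps$, then
\[
\inf_{z\in\cC_1}\PP_z(\text{reject }\mathrm H_0)\to1 .
\]
\end{theorem}

\begin{remark}
By Proposition \ref{prop:kappa}, $D\ge(1+\eps)\log\kappa$ suffices for consistency. In the main theorem of \cite{SL}, $D$ is at least a power of $n$, whereas $\kappa\le n+1$ always. Theorem \ref{thm:up} therefore covers that regime with no assumption on scattering or on $d(\cC_0,\cC_1)$. To obtain asymptotic size exactly $\alpha$, also reject with an independent probability $\alpha$. The proof is in Appendix \ref{app:up}.
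\end{remark}

\begin{corollary}[Examples \ref{ex:same}--\ref{ex:sparse}]\label{cor:up}
Steps 1--4 alone form a polynomial-time test, and its size tends to zero. Its power tends to one
\begin{enumerate}[label=(\arabic*),nosep]
\item in Example \ref{ex:same}, if $D\ge\log m+2\eps D$;
\item in Example \ref{ex:sparse}, if $h(\log s)\ge\log m+2\eps D$;
\item in Example \ref{ex:group}, for all group sizes, when it is applied as in (1) to one node from each group.
\end{enumerate}
\end{corollary}

\section{Information-Theoretic Lower Bound}\label{sec:low}
The community sizes are fixed, so a move inside $\cN$ may force a move outside $\cN$. The next assumption leaves room for it. It holds, for instance, whenever $m\le(1-c_0)N$.

\begin{assumption}[Room]\label{as:room}
Either $\cN=[n]$, or each community of $\tilde z$ has at least $c_0m$ nodes outside $\cN$, for a fixed $c_0>0$.
\end{assumption}

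\begin{theorem}\label{thm:low}
Under Assumptions \ref{as:sym}, \ref{as:reg} and \ref{as:room}, if $\liminf\tau^*>0$, then $r(\cC_0,\cC_1)\to1$. This holds even if $p$ and $q$ are known.
\end{theorem}

The proof is in Appendix \ref{app:low}. Together, the two theorems give
\[
\limsup\tau^*<0\ \Longrightarrow\ r\to0,\qquad\qquad\liminf\tau^*>0\ \Longrightarrow\ r\to1 .
\]
By Proposition \ref{prop:kappa}, the threshold has order $nI\asymp\log\kappa$ for every property. It is exactly $D=\log\kappa$ if a subfamily of sets of size $\kappa^{o(1)}$ has overlap number $\kappa^{1-o(1)}$.

\subsection{Case Study of Lower Bound}
\begin{corollary}\label{cor:low}
Fix $\eps>0$. We have $r(\cC_0,\cC_1)\to1$
\begin{enumerate}[label=(\arabic*),nosep]
\item in Example \ref{ex:same}, for any $m\le N$, if $D\le\log m-\eps D$;
\item in Example \ref{ex:sparse}, under Assumption \ref{as:room}, if $h(\log s)\le\log m-\eps D$.
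\end{enumerate}
\end{corollary}

So the thresholds are $D=\log m$ and $h(\log s)=\log m$. Suppose that $p/q\to1$. In Example \ref{ex:same} the threshold becomes $NI=\frac14\log m$. The optimal error rate for labelling one node is $e^{-(1+o(1))NI}$ \cite{ZZ}, so labelling the $m$ nodes separately calls for four times as much signal. In Example \ref{ex:sparse} with $s=m^{1-b}$, Lemma \ref{lem:h} gives the threshold
\[
\frac D{\log m}=\begin{cases}b-1/2,&1/2<b\le3/4,\\(1-\sqrt{1-b})^2,&3/4\le b\le1.\end{cases}
\]
This is the boundary of \cite{Ing,DJ}, and for $m=n$ it supplies the constant missing in \cite{GVNS}. Here $\kappa\asymp m/s^2$, by \eqref{eq:kappa} and the uniform prior in Appendix \ref{app:low}. The threshold is thus $D_2=\log\kappa$ for $b\le3/4$ and $D=\log\kappa$ for $b=1$. Hence $\kappa$ alone cannot determine the constant.

\begin{remark}[A correction]
Section 4 of \cite{SL} asserts that $\liminf r\ge1/2$ in Example \ref{ex:same} if $\limsup2NI/\log m<1$. Under the degree condition imposed there, this hypothesis forces $p/q\to1$, a regime admitted in Section 5.3 of that paper. The assertion is false. Take $K=2$, $p=1/2$, $m=\lfloor\sqrt n\rfloor$ and $NI=\frac13\log m$. Then $D\sim\frac43\log m$, and $r\to0$ by Corollary \ref{cor:up}. The proof in \cite{SL} treats the rule that selects the hypothesis with the larger maximized likelihood as minimax, and that rule is not.
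\end{remark}

\subsection{Scope of the Results}
Assumption \ref{as:room} cannot simply be dropped. Let $K=2$ and $\cN=[n-2]$, with the last two nodes separated under the null. Let the alternative move exactly one node of $\cN$. Then $\kappa=n-1$. But the last two nodes are together under the alternative, so $D\to\infty$ suffices for testing. We do not determine the threshold when Assumption \ref{as:room} fails.

If some null and some alternative assignment differ at boundedly many nodes, their Kullback--Leibler divergence is $O(D)$. Then $D\to\infty$ is necessary for consistency. Other properties can be testable with bounded $D$ \cite{GVNS}, and we do not treat that range. Nor do we treat the window $\tau^*\to0$, or the test of equal community sizes in \cite{SL}, which lies outside Assumption \ref{as:sym}. For general $\cF$, Step 5 may take exponential time.

\appendix
\section{Proofs of Community Properties}
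\subsection{Proof of Lemma \ref{lem:01}}
Take $\nu\le M_\mu$ with $2|\nu|-\cE_\tau(\nu)\ge c$, so that $|\nu|\ge c/2$ and $\cE_\tau(\nu)\le2$. Let $M_S$ be the law of the marks on $S$. Write $\nu=\sum_S\mu(S)\pi_S\nu_S$, where $\nu_S\le M_S/\pi_S$ is a probability measure. The event $\{\pi_S\ge c/4\}$ has $\mu$-probability at least $c/4$. Let $\mu'$ be $\mu$ conditioned on it, and let $\nu'=\sum_S\mu'(S)\nu_S$. Then $\nu'\le(4/c)^2\nu$, so $\cE_\tau(\nu')=O(1)$.

Fix $S$ in the support of $\mu'$, and let $t=\lceil D\rceil$. The law $M_S$ is that of the coordinatewise maximum of i.i.d.\ vectors $v^1,\dots,v^t$, whose entries are independent with
\[
\PP(v^1_i\ge j)=1-(1-e^{-j})^{1/t}\ge e^{-j}/t .
\]
In particular, $v^1+\lceil\log t\rceil$ stochastically dominates $M_S$. Reweight the joint law of $v^1,\dots,v^t$ by $d\nu_S/dM_S$, evaluated at the maximum. The maximum now has law $\nu_S$, and the new joint law has relative entropy at most $\log(4/c)$ with respect to the old one. By superadditivity and symmetry, the law of $v^1$ has moved by at most $\log(4/c)/t$ in relative entropy, hence by $o(1)$ in total variation.

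We can therefore couple $u\sim M_S$ and $u'\sim\nu_S$ so that $u\le u'+\lceil\log t\rceil$ with probability $1-o(1)$, uniformly in $S$. Let $\nu''\le M_{\mu'}$ be the law of $(S,u)$ restricted to this event. Then $|\nu''|\to1$, and Lemma \ref{lem:h}(3) gives
\[
\cE_{\tau-\eps}(\nu'')\le\cE_{\tau-\eps/2}(\nu')\le1+e^{-\eps D/2}\cE_\tau(\nu')\to1 .\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:kappa}}
Write $X=|S\cap S'|$. For $1\le\theta\le\theta'$ and integers $x\ge0$,
\begin{equation}\label{eq:mono}
(\theta^x-1)/\theta\le(\theta'^x-1)/\theta' .
\end{equation}

(1) Let $\theta=e^{(1-\eps/2)D}$, so that $\Gamma_{-\eps/2}\ge\theta^X$. Every prior has $\EE\kappa^X\ge2$, and hence $\EE\theta^X\ge\theta/\kappa$ by \eqref{eq:mono}. So $\cE_{-\eps/2}(\nu)\ge|\nu|^2\theta/\kappa$ for all $\nu$, and $\Cp_{-\eps/2}\le\kappa/\theta\to0$.

(2) Let $\mu$ attain $\kappa$, and take $\nu=M_\mu$. For two independent marks,
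\[
\EE e^{H(u\wedge u')+\eps D/2}\le\sum_{j\le J}e^{h(j)-2j+\eps D/2}\le(J+1)e^{D_2+\eps D/2}=:\theta=o(\kappa).
\]
By \eqref{eq:mono}, $\cE_{\eps/2}(\nu)\le\EE\theta^X\le1+\theta/\kappa$. Hence $\Cp_{\eps/2}\to1$.

(3) By (2) and a subsequence argument, we may assume that $\log\kappa(\cF')=O(D)$. The largest size $s$ in $\cF'$ then has $\log s=o(D)$. Let $\mu$ attain $\kappa(\cF')$, and let $\nu$ be $M_\mu$ restricted to marks at most $\log s+\sqrt D$. Then $|\nu|\to1$, and $H\le D+o(D)$ on these marks. Argue as in (2), with $\theta=e^{(1+\eps/2+o(1))D}$.\qed

\subsection{Sizes of the Moved Sets}
\begin{lemma}\label{lem:size}
Fix $\eps>0$ and $\tau\in[0,1]$.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $\nu\le M_\mu$ and $\cE_\tau(\nu)\le2$, then $\nu\{h(\log|S|)+\tau D\ge\log m+\eps D\}\to0$.
\item Suppose $h(\log s)+\tau D\le\log m-\eps D$. Let $S,S'$ be independent random sets of at most $s$ nodes, with $\PP(T\subseteq S')\le(Cs/m)^{|T|}$ for all $T$. Give them independent marks, and call a marked set \emph{low} if its marks are at most $\log s+\sqrt D$. Then each is low with probability $1-o(1)$, and $\EE[\Gamma_\tau;\text{ both low}]\le1+o(1)$.
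\end{enumerate}
\end{lemma}
\begin{proof}
For $s\ge1$ put $j(s)=J\wedge\lfloor(\log s-\sqrt D)_+\rfloor$. Lemma \ref{lem:h}(2) when $j(s)=J$, together with Lemma \ref{lem:h}(3), gives
\begin{equation}\label{eq:js}
h(j(s))+2(\log s-j(s))\ge h(\log s)-o(D).
\end{equation}

(1) Let $s$ be the least size satisfying the inequality, let $j=j(s)$, and let $Z$ count the marks that are at least $j$. Given $|S|\ge s$, we have $Z\ge se^{-j}/2$ with $M_\mu$-probability $1-o(1)$. Indeed, either $j=0$, or $Z$ is binomial with mean at least $e^{\sqrt D}$. Put $\theta=e^{h(j)+\tau D}\ge2$. Using $\theta^x\ge\theta x$ for integers $x\ge0$, and then Cauchy--Schwarz,
\[
2\ge\theta\sum_{i\in\cN}\nu(i\in S,\,u_i\ge j)^2\ge\frac\theta m\Big(\int Z\,d\nu\Big)^2\ge\frac{\theta s^2e^{-2j}}{4m}\big(\nu\{|S|\ge s\}-o(1)\big)_+^2 .
\]
The last prefactor diverges by \eqref{eq:js}.

(2) The first claim is a union bound. Since $h(u)-2u$ is nondecreasing, a common node with two low marks contributes in expectation at most
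\[
\theta:=(J+1)e^{h(\log s+\sqrt D)-2\log s+\tau D}=o(m/s^2).
\]
The expectation is therefore at most $\EE(1+\theta)^{|S\cap S'|}=\EE\sum_{T\subseteq S}\theta^{|T|}\PP(T\subseteq S')\le e^{C\theta s^2/m}$.
\end{proof}

\section{Proof of Inference Results}\label{app:up}
We use two published results.
\begin{enumerate}[label=(F\arabic*),nosep]
\item \cite[Theorem 3]{GMZZ}. Let $K$ be fixed, let the community sizes be asymptotically equal, and let $q<p\le C_0q$ and $n(p-q)^2/p\to\infty$. Then spectral clustering of the degree-trimmed adjacency matrix misclassifies an $o_P(1)$ fraction of the nodes. It runs in polynomial time and does not use $p$ or $q$.
\item \cite[Corollary 1.11]{MOS}. On any finite product probability space, $\|\sT_\gamma f\|_{-1}\ge\|f\|_{1/2}$ for all $f\ge0$ and $\gamma\le1/4$.
\end{enumerate}
The following lemmas are proved in Appendix \ref{app:tech}.

\begin{lemma}[Tails]\label{lem:tail}
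Let $0\le j\le J$. If $\log\EE e^{\lambda X}=\psi(\lambda)+o(D)$ uniformly for $|\lambda|\le3$, then $\PP(X\ge t_j)\le\beta_j/K$. If instead $\log\EE e^{\lambda X}=\psi(1+\lambda)+o(D)$, then $\PP(X\ge t_j)\ge(1-1/D)e^{-j}+\beta_j$.
\end{lemma}

\begin{lemma}[Duality]\label{lem:dual}
The minimizer $w$ satisfies $V(w)\le1$ and $V(w)\le\Cp_{-3\eps}+o(1)$.
\end{lemma}

\begin{lemma}[Noisy polynomials]\label{lem:poly}
Let $\pi=\bigotimes_i\mathrm{Ber}(\pi_i)$ with $0<\pi_i\le1/2$. Let $f(x)=\sum_{|T|=k}w_T\prod_{i\in T}(x_i-\pi_i)$, with $k\ge1$ and $w_T\ge0$. Let $X_i$ be independent Bernoulli variables.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $\sum_i(\EE X_i-\pi_i)^2/\pi_i\le1/2$, then $\EE\Phi_kf(X)\le4^k\big(\sum_Tw_T^2\prod_{i\in T}\pi_i\big)^{1/2}$.
\item If $X_i=1$ on $S$ and $\sum_i(\pi_i-\EE X_i)_+^2/\pi_i\le1/2$, then $\|\Phi_kf(X)\|_{-1/2}\ge500^{-k}\sum_{T\subseteq S}w_T$.
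\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:up}}
It suffices to treat an arbitrary sequence of true assignments $z$.

\subsubsection{Plugging in the estimates}
Each community has $(1+o_P(1))\rho N$ nodes in each of $V_1$ and $V_2$. Since $\rho D\ge\sqrt D$, (F1) applies to both subgraphs. Put $n_1=|V_1|$. Apply Bernstein's inequality and a union bound over all $K^{n_1}$ partitions of $V_1$. The edge counts within and between clusters then deviate from their means by $O_P(n_1^{3/2}p^{1/2})=o_P(n_1^2(p-q))$. So both estimates have error $o_P(p-q)$.

Consequently $g$ and $\psi''$ change by factors $1+o(1)$. As $\psi(0)=\psi(1)=0$, each of $\psi,\psi',D_\lambda,h,J,H$ changes by $o(D)$, uniformly. We condition on $V_1$ and its subgraph, assume this accuracy, and let the symbols denote the plug-in values from now on. The weights $w$ are then fixed.

If $\tau^*<-5\eps$, the true $\Cp_{-5\eps}$ is below $1/2$. The true $\Cp_{-4\eps}$ then tends to zero, by Lemma \ref{lem:01} applied to subsequences. The plug-in $\Cp_{-3\eps}$ is no larger, so Lemma \ref{lem:dual} gives
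\begin{equation}\label{eq:V}
V(w)\to0\quad\text{when }\tau^*<-5\eps .
\end{equation}

\subsubsection{Screening and levels}
Let $\mathcal A$ be the event, of probability $1-o(1)$, that the clustering of $V_2$ has error fraction $o(1)$ and its clusters have size $(1+o(1))\rho N$. On $\mathcal A$, the $K!$ runs match the $K!$ relabellings of $z$. Under the null, one relabelling equals $\tilde z$ on $\cN$. Under the alternative, all of them lie in $\cC_1$. So we fix a relabelling, call it $z$, and study the matching run. Put $S=\{i\in\cN:z(i)\neq\tilde z(i)\}$. We must show that the run accepts if $S=\emptyset$, and rejects if $S\in\cF$ and \eqref{eq:V} holds.

Given $V_2$ and its subgraph, on $\mathcal A$, Bernstein's inequality gives $\PP(\hat z(i)\neq z(i))\le\eta:=e^{-c\sqrt D}$ for $i\notin V_2$. For $b\neq a$ put $S_{ab}=\{i\in\cN_a:z(i)=b\}$. By Markov's inequality, with probability $1-o(1)$:
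\begin{itemize}[nosep]
\item only $o(n)$ nodes outside $V_2$ are mislabelled;
\item $|S_{ab}\setminus U|\le D^{-2}|S_{ab}\cap U|$ for all $a\ne b$;
\item Step 2 does not reject if $S=\emptyset$.
\end{itemize}
Condition on Steps 1 and 2, and assume these events and that Step 2 did not reject. Then $|U\cup R|=o(n)$. So each $C_b$ has $(1-o(1))N$ nodes, of which $o(N)$ are mislabelled.

The node pairs used in Step 3 have not been examined, and different $i$ use disjoint sets of pairs. Hence the levels are independent, and the law of $Y_i$ depends only on $(\tilde z(i),z(i))$. Match the nodes of $C_b$ with those of $C_a$. Whatever their labels, a matched pair contributes $O((p-q)g+pg^2)=O(D/N)$ to the log moment generating function of $g(B_{ib}-B_{ia})$ on $[-3,3]$. This function is therefore $\psi(\lambda)+o(D)$ if $z(i)=a$, and $\psi(1+\lambda)+o(D)$ if $z(i)=b$. Let $b_{aj}$ be the probability that an unmoved node of class $a$ has level at least $j$. Lemma \ref{lem:tail} gives
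\begin{equation}\label{eq:levels}
b_{aj}\le\beta_j,\qquad\PP(Y_i\ge j)\ge(1-1/D)e^{-j}+\beta_j\quad\text{for }i\in S\cap(U\cup R).
\end{equation}

\subsubsection{Calibration}
Call the run \emph{calibrated} if $|\hat b_{aj}-b_{aj}|\le2D\sqrt{\beta_j/|R_a|}$ for all $a,j$. This event depends only on the levels in $R$. We claim that with probability $1-o(1)$ either Step 4 rejects or the run is calibrated, and that Step 4 accepts when $S=\emptyset$.

By \eqref{eq:levels}, we can couple each $Y_i$ with a variable $Y_i^0\le Y_i$ that has the unmoved law of its class. We take $Y_i^0=Y_i$ off $S$, and we make the pairs $(Y_i,Y^0_i)$ independent, and identically distributed within each $S_{ab}$. For $Z\in\{U_a,R_a\}$, the fraction of $Z$ with $Y_i^0\ge j$ is within $D\sqrt{\beta_j/|Z|}$ of $b_{aj}$, except with probability $D^{-2}$. There are $O(D)$ such events, so we may assume that all of them hold. This proves the claim when $S=\emptyset$.

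Let $n^+_{aj}$ and $n^-_{aj}$ count the nodes of $U_a$ and of $R_a$ with $Y_i\ge j>Y_i^0$. Consider the nodes of $S_{ab}$ counted by either. Given their number, exchangeability shows that the expected share lying in $R_a$ is at most $D^{-2}$. By Markov's inequality and a union bound, $n^-_{aj}\le n^+_{aj}$ for all $a,j$, with probability $1-O(1/D)$. Then
\begin{equation}\label{eq:count}
G^U_{aj}-G^R_{aj}\ge\frac{n^+_{aj}}{2|U_a|}-2D\sqrt{\beta_j/|U_a|}.
\end{equation}
If Step 4 accepts, it follows that $n^-_{aj}\le n^+_{aj}\le8D\sqrt{|U_a|\beta_j}$. Therefore
\[
|G^R_{aj}-b_{aj}|\le D\sqrt{\beta_j/|R_a|}+8D\sqrt{|U_a|\beta_j}/|R_a|\le2D\sqrt{\beta_j/|R_a|}.
\]
Truncation at $\beta_j\ge b_{aj}$ does not increase this error. The claim follows.

Now condition also on the levels in $R$, and assume calibration. For fixed $\mathbf j$ and unmoved $i\in U_a$, we have $|\EE X_i-\beta_{j_i}|\le|\hat b_{aj_i}-b_{aj_i}|$. Hence
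\begin{equation}\label{eq:cal}
\sum_{i\in U\setminus S}(\EE X_i-\beta_{j_i})^2/\beta_{j_i}\le\sum_a4D^2|U_a|/|R_a|\le1/2 .
\end{equation}

\subsubsection{Size and power}
Let $S=\emptyset$. We have $\beta_j\theta_j=e^{-\eps D}$ and $\sum_\alpha w_\alpha^2/\theta^\alpha\le1$. So Lemma \ref{lem:poly}(1) and \eqref{eq:cal} give
\[
\EE\Psi\le\sum_{k\ge1}\{2000(J+1)e^{-\eps D/2}\}^k=o(1/D).
\]
By Markov's inequality, the run accepts with probability $1-o(1)$.

Let $S\in\cF$. Independently of Steps 1 and 2, give $S$ marks $u_i$ capped at $J$. Let $u_i'=-1$ with probability $1/D$, independently, and $u_i'=u_i$ otherwise. Form $\omega'$ from $(S,u)$ by deleting every $i$ with $i\notin U$ or $u_i'=-1$. Off $\mathcal A$, delete nothing. Before conditioning on $V_2$ and Step 2, each node is deleted with probability at most $\rho/(1-\rho)+\eta+1/D\le3\rho$, given $u$. So the law of $\omega'$ lies in $\cM$. By \eqref{eq:V}, $w_\emptyset\to0$ and $\PP(F_w(\omega')<1/2)\le V(w)\to0$.

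Return to the conditional setting. By \eqref{eq:levels}, we can couple so that $Y_i\ge\max(u_i',Z_i)$ for $i\in S\cap U$, independently over $i$. Here $Z_i$ is independent of $u'_i$ and $\PP(Z_i\ge j)=\beta_j$. Condition on $u'$, and fix $\mathbf j$. The $X_i$ are independent. For $i\in S\cap U$ we have $\EE X_i\ge\beta_{j_i}$, and $X_i=1$ if $u_i'\ge j_i$. Together with \eqref{eq:cal}, Lemma \ref{lem:poly}(2) gives
\[
\|\Phi_kf_{k,\mathbf j}(X)\|_{-1/2}\ge500^{-k}\sum_{|T|=k:\ (T,\mathbf j_T)\preceq\omega'}w_{(T,\mathbf j_T)} .
\]
Averaging over the extra Bernoulli variables can only increase the left side, by Jensen's inequality. The functional $\|\cdot\|_{-1/2}$ is superadditive on nonnegative variables, by the reverse Minkowski inequality. Each value of $\mathbf j_T$ has probability $(J+1)^{-k}$. Summing over $\mathbf j$ and $k$, we obtain
\[
\|\Psi\|_{-1/2}\ge F_w(\omega')-w_\emptyset .
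\]
When the right side is at least $1/4$, Markov's inequality for $\Psi^{-1/2}$ gives $\PP(\Psi\le1/D)\le2D^{-1/2}$. So the run rejects with probability $1-o(1)$.\qed

\subsection{Proof of Corollary \ref{cor:up}}
Part (1) is the case $s=1$ of (2), and (3) is the case $m=2$ of (1). For (2), every run has $|S|\ge s$. Each node of $S$ misses $U$ with probability $o(1)$. So with probability $1-o(1)$ some class has $|S\cap U_a|\ge s/(2K)$. Take $j=j(s)$ as in \eqref{eq:js}. By \eqref{eq:levels}, each of these nodes independently contributes to $n^+_{aj}$ with probability at least $(1-1/D)e^{-j}$. Either $j=0$ or $se^{-j}\ge e^{\sqrt D}$, and in both cases $n^+_{aj}\ge se^{-j}/(4K)$ with probability $1-o(1)$. By \eqref{eq:js},
\[
|U_a|\beta_j\le me^{-h(j)+\eps D}\le s^2e^{-2j}e^{-\eps D+o(D)} .
\]
Hence Step 4 rejects, by \eqref{eq:count}.\qed

\section{Proof of Theorems for the Lower Bound}\label{app:low}
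\subsection{Proof of Theorem \ref{thm:low}}
\subsubsection{The prior}
By Lemma \ref{lem:01}, there is a fixed $\eps>0$ with $\Cp_\eps\to1$. So there are $\nu\le M_\mu$ with $|\nu|\to1$ and $\cE_\eps(\nu)\to1$. By Lemma \ref{lem:size}(1), we may discard mass $o(1)$ and condition $\mu$ so that all sets have at most $s$ nodes, where
\[
h(\log s)+\eps D/2\le\log m-\eps D/4 .
\]
In particular $s^2\le me^{-D}$.

For each $S$, fix a pattern on $\cN$ that comes from $\cC_1$ and has moved set $S$. If $\cN=[n]$, this is an assignment $z\in\cC_1$. Otherwise start from $\tilde z$ outside $\cN$. For each node that the pattern moves from $a$ to $b$, move a random outside node from $b$ to $a$, sampling uniformly without replacement. This is possible by Assumption \ref{as:room}, and it produces $z\in\cC_1$. Only communities that receive a node of $\cN$ need outside nodes.

Give the moved outside nodes independent marks, and retain only the outcomes in which these are low. We obtain a measure $\bar\nu$ on pairs $(z,u)$, where $u$ marks the set $\bar S=\{i:z(i)\ne\tilde z(i)\}$. It is dominated by a prior on $\cC_1$ with independent marks. The kernel factors over the inside and outside nodes. Applying Lemma \ref{lem:size}(2) to the outside nodes gives
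\begin{equation}\label{eq:bar}
|\bar\nu|\to1,\qquad\cE_{\eps/2}(\bar\nu)\le1+o(1).
\end{equation}

\subsubsection{A more informative experiment}
Let $W$ contain $\bar S$, and let it contain each other node independently with probability $D^{-2}$. Under the null assignment $\tilde z$, we have $\bar S=\emptyset$. Suppose we observe $W$ and the subgraph on $W$. Suppose we also observe, independently for each node $i$ and label $b$, $N$ Bernoulli trials with mean $p$ if $z(i)=b$ and mean $q$ otherwise. Outside $W$ the labels are known to equal $\tilde z$. So the whole graph can be simulated from these data, and it suffices to bound the risk in this experiment. Write $\EE_0$ for expectation under $\tilde z$.

Let $L_z$ be the likelihood ratio of $W$ and its subgraph, multiplied by the indicator of $|W|\le n/D$. Markov's inequality gives $\EE_0L_z=1-o(1)$, uniformly in $z$. Consider $\EE_0L_zL_{z'}$. The law of $W$ contributes $D^{2|\bar S\cap\bar S'|}$. A node pair contributes the factor $1$ unless it meets both $\bar S$ and $\bar S'$, and then it contributes at most $1+CD/n$. There are at most $|\bar S\cap\bar S'|\,n/D+4s^2$ such pairs in $W$. Since $Ds^2/n\to0$,
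\begin{equation}\label{eq:W}
\EE_0L_zL_{z'}\le(1+o(1))(CD^2)^{|\bar S\cap\bar S'|}.
\end{equation}

For $i\in\bar S$, the trials of $i$ have log-likelihood ratio $\ell_i$, distributed as $\ell$ under $Q$. Couple the capped mark $u_i$ with $\ell_i$ monotonically, by the quantile transform. Let $\phi^z_{ij}$ be the density of the trials given $u_i=j$, relative to their null law. Thus $\EE_0\phi^z_{ij}=1$ and $\phi^z_{ij}\le e^{\ell_i}/\PP(u_i=j)$.

Suppose $j<J$. Every value $x$ of $\ell_i$ compatible with $u_i=j$ has $Q(\ell\ge x)\ge e^{-j-1}$. Chernoff's bound then gives $x\le D_\lambda+(j+1)/(\lambda-1)$ for all $\lambda\in(1,2]$. That is, $x\le h(j+1)-j-1$, and so $\phi^z_{ij}\le e^{h(j+1)}$. For $j=J$, we have instead $\EE_0(\phi^z_{iJ})^2\le e^{2J+D_2}\le e^{h(E(2))}$. Use the first bound for the smaller mark, or Cauchy--Schwarz if both marks equal $J$. With Lemma \ref{lem:h}(3), this yields
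\begin{equation}\label{eq:phi}
\EE_0\,\phi^z_{ij}\phi^{z'}_{ij'}\le e^{H(j\wedge j')+o(D)},
\end{equation}
whether or not $z(i)=z'(i)$.

\subsubsection{The second moment}
Let $L=\int L_z\prod_{i\in\bar S}\phi^z_{iu_i}\,d\bar\nu$. It is at most the likelihood ratio of the prior mixture. By \eqref{eq:bar}--\eqref{eq:phi},
\[
\EE_0L\to1,\qquad\EE_0L^2\le(1+o(1))\,\cE_{\eps/2}(\bar\nu)\le1+o(1).
\]
So $L\to1$ in $L^2$. The two error probabilities of any test sum to at least $\EE_0\min(1,L)$, which tends to one.\qed

\subsection{Proof of Corollary \ref{cor:low}}
We may assume $\eps\le1$. In (2), the hypothesis gives $s^2\le me^{-D}$. If $\cN\ne[n]$, move $s$ uniformly chosen nodes out of the largest class of $\tilde z_\cN$, which has at least $m/K$ nodes. If $\cN=[n]$, exchange $\lceil s/2\rceil$ uniformly chosen nodes of one community with as many of another. In both cases the pattern is at distance at least $s$ from every relabelling of $\tilde z_\cN$, and it extends to an element of $\cC_1$. Moreover $|S|\le2s$ and $\PP(T\subseteq S)\le(Ks/m)^{|T|}$. Lemma \ref{lem:size}(2), with $2s$ in place of $s$, gives $\Cp_{\eps/2}\to1$. Theorem \ref{thm:low} applies.

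Part (1) is the case $s=1$. There, every community that can receive a node of $\cN$ has all of its $N\ge m$ nodes outside $\cN$. This is all that the proof of Theorem \ref{thm:low} requires.\qed

\section{Proof of Technical Lemmas}\label{app:tech}
\subsection{Proof of Lemma \ref{lem:h}}
Exchanging $B$ and $B'$ gives $\EE_Qe^{\lambda\ell}=\EE_Pe^{-\lambda\ell}$, which is the symmetry of $\psi$. We have $g\asymp(p-q)/p$ and $\psi''=Ng^2\{a(1-a)+a'(1-a')\}$, where $a$ and $a'$ have odds $\frac q{1-q}e^{\lambda g}$ and $\frac p{1-p}e^{-\lambda g}$. Hence $\psi''\asymp Ng^2p\asymp D$, and the remaining estimates in (1) follow by integration and (2).

The expression minimized in $h(u)$ has derivative $(E(\lambda)-u)/(\lambda-1)^2$ in $\lambda$. Also, $E$ increases from $E(1)=0$, and $\lambda/(\lambda-1)\ge2$. This gives (2).

The function $h$ is concave, so $h(u+x)-h(u)\le h(x)-h(0)$. Use $D_\lambda\le D+C(\lambda-1)D$ with $\lambda-1=\min\{1,\sqrt{x/D}\}$ to get (3).

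If $p/q\to1$, then $\psi''\sim2D$. Hence $D_\lambda=\lambda D+o(D)$ and $\psi(1/2)\sim-D/4$, which gives (4).\qed

\subsection{Proof of Lemma \ref{lem:tail}}
In the first case, Chernoff's bound at $\lambda_j$ and Lemma \ref{lem:h} give
\[
\PP(X\ge t_j)\le e^{-h((j-\xi D)_+)+2\xi D+o(D)}\le e^{-H(j)+C\sqrt\xi D}\le\beta_j/K .
\]

In the second case, tilt the law of $X$ by $e^{(\lambda_j-1)X}$. For $|x|\le1$, the tilted log moment generating function is $\psi(\lambda_j+x)-\psi(\lambda_j)+o(D)\le x\psi'(\lambda_j)+Cx^2D+o(D)$. So $|X-\psi'(\lambda_j)|\le\xi D/2$ with tilted probability at least $1-e^{-cD}$. If $\lambda_j=1$, there is no tilt, and $\PP(X\ge t_j)\ge1-e^{-cD}$. Otherwise, undoing the tilt gives
\[
\PP(X\ge t_j)\ge\tfrac12e^{-E(\lambda_j)-\xi D/2-o(D)}=\tfrac12e^{-j+\xi D/2-o(D)}\ge2e^{-j}.
\]
Both bounds suffice, because $\beta_j\le e^{-j-D/2}$.\qed

\subsection{Proof of Lemma \ref{lem:dual}}
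Putting weight one on the empty marked set shows that $\min V\le1$. The measures $\nu'$ with $0\le\nu'\le M$ for some $M\in\cM$ form a compact convex set in finite dimension. Moreover,
\[
V(w)=\max_{\nu'}\Big\{\sum_\alpha w_\alpha^2/\theta^\alpha+2\int(1-F_w)\,d\nu'\Big\}.
\]
By the minimax theorem,
\[
\min_{w\ge0}V(w)=\max_{\nu'}\Big\{2|\nu'|-\sum_\alpha\theta^\alpha\,\nu'\{\omega':\alpha\preceq\omega'\}^2\Big\}\le\max_{\nu'}\{2|\nu'|-\cE_{-2\eps}(\nu')\}.
\]
The inequality holds because $\Gamma_{-2\eps}(\omega_1,\omega_2)=\theta^\alpha$ for the largest $\alpha$ below both $\omega_1$ and $\omega_2$.

Put $\delta=3\rho$. Lift $\nu'$ to a measure $\tilde\nu$ dominated by the joint law of $\omega\sim M_\mu$ and its thinned version $\omega'$. Let $\nu$ be the first marginal of $\tilde\nu$, restricted to those $\omega$ where it is at least $\sqrt\delta\,M_\mu(\omega)$. Then $\nu\le M_\mu$ and $|\nu|\ge|\nu'|-\sqrt\delta$. For such $\omega$, each node is deleted with probability at most $\sqrt\delta$ under $\tilde\nu(\cdot\mid\omega)$. Jensen's inequality and $H\le CD$ give
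\[
\EE[\Gamma_{-2\eps}(\omega_1',\omega_2')\mid\omega_1,\omega_2]\ge\Gamma_{-2\eps}(\omega_1,\omega_2)^{1-2\sqrt\delta}\ge\Gamma_{-3\eps}(\omega_1,\omega_2).
\]
Thus $\cE_{-2\eps}(\nu')\ge\cE_{-3\eps}(\nu)$, and $\min V\le\Cp_{-3\eps}+2\sqrt\delta$.\qed

\subsection{Proof of Lemma \ref{lem:poly}}
(1) The density of $X$ relative to $\pi$ has second moment
\[
\prod_i\Big(1+\frac{(\EE X_i-\pi_i)^2}{\pi_i(1-\pi_i)}\Big)\le e .
\]
Each $\sT_\gamma$ is a contraction on $L^2(\pi)$. So Cauchy--Schwarz gives $\EE\Phi_kf(X)\le\sqrt e\,(k+1)\|f\|_{L^2(\pi)}$. The monomials of $f$ are orthogonal and $\sqrt e\,(k+1)\le4^k$, which proves (1).

(2) Put $w(S)=\sum_{T\subseteq S}w_T$. Suppose first that the coordinates $x$ outside $S$ have law $\pi$. Let $f_\gamma(x)$ be $f$ with $x_i-\pi_i$ replaced by $\gamma(1-\pi_i)$ for every $i\in S$. This is the average of $f$ over the resampling on $S$, so
\begin{equation}\label{eq:jensen}
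\sT_\gamma|f|(\mathbf 1_S,x)\ge\sT_\gamma|f_\gamma|(x).
\end{equation}
For every fixed $x$, the map $\gamma\mapsto f_\gamma(x)$ is a polynomial of degree at most $k$. Its coefficient of $\gamma^k$ does not depend on $x$, and it is at least $2^{-k}w(S)$. Taking the $k$th difference at the points $\gamma_l=l/(4k)$ gives
\[
2^k\max_l|f_{\gamma_l}(x)|\ge k!\,(4k)^{-k}\,2^{-k}w(S),\qquad\text{so}\qquad\max_l|f_{\gamma_l}(x)|\ge(16e)^{-k}w(S).
\]
Take square roots and expectations. For some $l$, it follows that
\[
\big\||f_{\gamma_l}|\big\|_{1/2}\ge(k+1)^{-2}(16e)^{-k}w(S)\ge(64e)^{-k}w(S).
\]
Since $\gamma_l\le1/4$, (F2) and \eqref{eq:jensen} give $\|\Phi_kf(X)\|_{-1}\ge(64e)^{-k}w(S)$.

In general, write each $X_i$ with $i\notin S$ and $\EE X_i>\pi_i$ as the maximum of a $\mathrm{Ber}(\pi_i)$ variable and an independent Bernoulli variable. Condition on the latter variables. This only enlarges $S$, and hence $w(S)$. The remaining coordinates have means $\pi_i\wedge\EE X_i$, so their density relative to $\pi$ has second moment at most $e$. By Cauchy--Schwarz and the case already proved,
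\[
\EE(\Phi_kf(X))^{-1/2}\le\sqrt e\,\{(64e)^{-k}w(S)\}^{-1/2}.
\]
Since $64e^2<500$, the lemma follows.\qed

\end{document}
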